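# Finite-entropy weak solutions of finitely extensible bead-spring chain models and the limit of vanishing centre-of-mass diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the incompressible Navier–Stokes–Fokker–Planck system for finitely extensible bead-spring chains with centre-of-mass diffusion coefficient $\varepsilon\ge0$. We prove that energy-bounded sequences of weak solutions with convergent initial data have, as $\varepsilon\to0$, subsequences converging strongly to weak solutions of the non-diffusive system. We deduce global existence and exponential equilibration for every $\varepsilon\ge0$, any number of springs, and all data with finite free energy and bounded number density. This extends the theorem of Barrett and Süli to $\varepsilon=0$ and answers two questions of Masmoudi.

## 1. Introduction

### 1.1 The model

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, and put $Q_T=(0,T)\times\Omega$. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_c^\infty(\Omega)$. A chain of $K\ge1$ springs has configuration $q=(q_1,\dots,q_K)\in D\subset\mathbb R^{Kd}$. Our only assumption on $D$ and the Maxwellian $M$ is:

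**(H)** $D$ is bounded, open and convex; $M\in C^1(D)$ is a positive probability density; and $-\log M$ is the sum of a convex function and a bounded function.

Let $A$ be a symmetric positive definite $Kd\times Kd$ matrix, and put $|\xi|_A^2=A\xi\cdot\xi$. The symbol $\nabla$ always means $\nabla_q$. For a $d\times d$ matrix $\kappa$, put $\kappa q=(\kappa q_1,\dots,\kappa q_K)$. We write $\langle h\rangle=\int_DhM\,dq$, and $L^p_M$ for Lebesgue spaces with weight $M$.

In terms of $f=\psi/M$, where $\psi$ is the configuration density, the system is
$$
\begin{aligned}
&\partial_tu+\operatorname{div}_x(u\otimes u)-\nu\Delta_xu+\nabla_xp=F+k\operatorname{div}_x\sigma(f),\qquad \operatorname{div}_xu=0,\\
&\partial_tf+u\cdot\nabla_xf-\varepsilon\Delta_xf=M^{-1}\operatorname{div}_q\big[M\big(A\nabla f-(\nabla_xu)q\,f\big)\big],
\end{aligned}\tag{P$_\varepsilon$}
$$
with $\nu,k>0$, the no-slip condition for $u$, and no-flux conditions for $f$. The stress is
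$$
\sigma(h)=\sum_i\langle\nabla_{q_i}h\otimes q_i\rangle,\qquad\text{so that}\qquad \kappa:\sigma(h)=\langle\kappa q\cdot\nabla h\rangle .
$$
We use the functionals
$$
\mathcal H(h)=\int_\Omega\langle h\log h\rangle\,dx,\qquad I(h)=4\langle|\nabla\sqrt h|_A^2\rangle,\qquad I_x(h)=4\langle|\nabla_x\sqrt h|^2\rangle .
$$
By Cauchy–Schwarz,
$$
|\sigma(h)|^2\le C\langle h\rangle I(h).\tag{1}
$$

In the setting of Barrett and Süli [1], $A$ is a multiple of the Rouse matrix tensored with the identity, and $D$ is a product of balls $D_i$. Moreover $M=\prod M_i$, with
$$M_i\propto e^{-U_i(|q_i|^2/2)}\asymp\operatorname{dist}(q_i,\partial D_i)^{\gamma_i},\qquad U_i'\ge0,\qquad \gamma_i>1.$$
Since $-\log\operatorname{dist}(\cdot,\partial D_i)$ is convex, (H) holds, and it holds for all $\gamma_i>0$. In this setting $\sigma$ is the Kramers stress, up to a pressure:
$$\sigma(h)=\sum_i\langle hU_i'\,q_i\otimes q_i\rangle-K\langle h\rangle\,\mathrm{Id}\qquad\text{whenever }\langle h\rangle+I(h)<\infty .$$
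For bounded $h$ this is an integration by parts, since $hM\in W^{1,1}_0(D)$. The general case follows by truncation, using monotone convergence for the trace.

### 1.2 Previous results

- **Positive diffusion.** Barrett and Süli [1] proved global existence of weak solutions for $\varepsilon>0$, $K\ge1$, $\gamma_i>1$, and finite-entropy data with $\langle f_0\rangle=1$. They proved exponential equilibration under the Bakry–Émery condition. Extensions to other solvents, such as [2, 3], also require $\varepsilon>0$, which supplies compactness in $x$.
- **Zero diffusion.** Lions and Masmoudi [4] treated the corotational dumbbell. Masmoudi [5] proved global existence for the full FENE dumbbell ($K=1$), on bounded domains, the torus and $\mathbb R^d$. He needs an extra condition, which on a bounded domain reads
$$
\int_\Omega\big\langle f_0\log^2(f_0/\langle f_0\rangle)\big\rangle^{1/2}dx<\infty .\tag{2}
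$$
This is strictly stronger than finite entropy.
- **Recent work.** Peng [6] treats dumbbells with internal states. At $\varepsilon=0$, his full-drag existence result retains a $\log^2$ condition, and his strong compactness result assumes that the viscous dissipation has no defect.

Masmoudi asks whether (2) can be removed (in the remark after his main theorem). He also asks whether weak solutions with diffusion in $x$ converge to a weak solution of the non-diffusive system (in his concluding section). I know of no published answer to either question. Both are answered affirmatively below, on bounded domains and for chains of any length.

### 1.3 Results

Call $f_0\ge0$ *admissible* if $\langle f_0\rangle\in L^\infty(\Omega)$ and $\mathcal H(f_0)<\infty$.

**Definition.** Let $\varepsilon\ge0$, let $f_0$ be admissible, and let $u\in L^2(0,T;V)$ and $\kappa\in L^2(Q_T;\mathbb R^{d\times d})$ for all $T$. A nonnegative $f\in C_w([0,\infty);L^1_M(\Omega\times D))$ *solves* $\mathrm{FP}(\varepsilon,u,\kappa;f_0)$ if, for all $T$,
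$$
\langle f\rangle\in L^\infty(Q_T),\qquad \sup_{t\le T}\mathcal H(f(t))<\infty,\qquad I(f)+\varepsilon I_x(f)\in L^1(Q_T),
$$
and, for all $\zeta\in C_c^\infty([0,\infty)\times\mathbb R^d\times\mathbb R^{Kd})$,
$$
\int_0^\infty\!\!\int_\Omega\big\langle f(\partial_t\zeta+u\cdot\nabla_x\zeta)-\varepsilon\nabla_xf\cdot\nabla_x\zeta-(A\nabla f-\kappa qf)\cdot\nabla\zeta\big\rangle+\int_\Omega\langle f_0\zeta(0)\rangle=0 .
$$
Terms containing $\varepsilon$ are absent when $\varepsilon=0$.

A *weak solution* of $(\mathrm P_\varepsilon)$ is a pair $(u,f)$ such that $f$ solves $\mathrm{FP}(\varepsilon,u,\nabla_xu;f_0)$, $u\in C_w([0,\infty);H)$, $u(0)=u_0$, and the momentum equation holds against smooth, compactly supported, divergence-free fields.

Throughout, (H) holds and $F\in L^2_{\rm loc}([0,\infty);V')$. We write $\rho=\langle f\rangle$ for the number density.

**Theorem 1 (existence and equilibration).** *Let $\varepsilon\ge0$ and $u_0\in H$, and let $f_0$ be admissible. Then $(\mathrm P_\varepsilon)$ has a global weak solution such that, for every $t\ge0$,*
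$$
\begin{aligned}
\tfrac12\|u(t)\|_2^2+k\mathcal H(f(t))&+\int_{Q_t}\big(\nu|\nabla_xu|^2+kI(f)+k\varepsilon I_x(f)\big)\\
&\le\tfrac12\|u_0\|_2^2+k\mathcal H(f_0)+\int_0^t(F,u).
\end{aligned}\tag{3}
$$
*If $F=0$, the free energy $\mathcal E=\frac12\|u\|_2^2+k\int_\Omega\langle f\log(f/\rho)\rangle$ of this solution satisfies*
$$
\mathcal E(t)\le e^{-\gamma t}\mathcal E(0)\quad(t\ge0),\qquad \gamma=\min\{2\nu\lambda_1,\ 1/C_{\rm LS}\}>0 .\tag{4}
$$
*Here $\lambda_1$ is the first Dirichlet eigenvalue of $\Omega$, and $C_{\rm LS}=C_{\rm LS}(M,A)$ is the constant in (7).*

By Pinsker's inequality, (4) gives exponential decay of $\|u\|_2+\|f-\rho\|_{L^1_M}$. If $\langle f_0\rangle=1$, then $\rho\equiv1$. No Bakry–Émery condition is assumed.

**Theorem 2 (vanishing diffusion and compactness).** *Let $\varepsilon_n\ge0$ and $\varepsilon_n\to0$. Let $(u_n,f_n)$ be any weak solutions of $(\mathrm P_{\varepsilon_n})$ with $u_n$ bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$ for every $T$. Suppose that $u_{0,n}\rightharpoonup u_0$ in $H$ and*
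$$
f_{0,n}\to f_0\ \text{ in }L^1_M,\qquad \sup_n\big(\|\langle f_{0,n}\rangle\|_\infty+\mathcal H(f_{0,n})\big)<\infty .\tag{5}
$$
*Then a subsequence converges, weakly in $H\times L^1_M$ at every time, to a weak solution $(u,f)$ of $(\mathrm P_0)$ with data $(u_0,f_0)$. Moreover, for every $T$:*

- *$u_n\to u$ in $L^2(Q_T)$;*
- *$f_n\to f$ in $L^p(0,T;L^1_M(\Omega\times D))$ for $1\le p<\infty$;*
- *$\nabla_xu_n\to\nabla_xu$ and $\sigma(f_n)\to\sigma(f)$ in $L^p(Q_T)$ for $1\le p<2$.*

*If $d=2$ and the data do not depend on $n$, then also $\nabla_xu_n\to\nabla_xu$ in $L^2(Q_T)$ and $\varepsilon_n\int_{Q_T}I_x(f_n)\to0$.*

The proof is local in time, so it applies equally on a finite interval. In particular, it applies to the solutions constructed in [1], whose energy bounds do not depend on $\varepsilon$.

### 1.4 Method

We compare $f_n$ with the solution $g_n$ of a linear equation. That equation has the same transport and diffusion in $x$ as $f_n$, but its chains are stretched by the *limit* gradient $\nabla_xu$.

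The new ingredient is a convex distance between $f_n$ and $g_n$ (Lemma 7). Its production is $\nabla_x(u_n-u):(\sigma(f_n)-\sigma(g_n))$, up to errors whose coefficients involve only $g_n$ and $\nabla_x u$. The momentum equation shows that this product is asymptotically dissipative.

Three ideas come from earlier work. The Stokes decomposition and the removal of concentration sets in Section 3 follow Masmoudi [5]. Propagating a compactness defect along the DiPerna–Lions flow [7] is the strategy of [4, 5]. The decay argument is the entropy method of [8, 1].

## 2. The linear Fokker–Planck equation

### 2.1 Logarithmic Sobolev inequalities

Let $\mu\propto e^{-U_0-U_1}dq$ be a probability measure on $D$, with $U_0-|q|^2/(2\delta)$ convex and $U_1$ bounded. The Bakry–Émery inequality for convex potentials [9] and the Holley–Stroock perturbation lemma [10, Ch. 5] give
$$
\operatorname{Ent}_\mu(h):=\int h\log\frac h{\int h\,d\mu}\,d\mu\le\frac\delta2\,e^{\operatorname{osc}U_1}\int\frac{|\nabla h|^2}h\,d\mu .\tag{6}
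$$
By exhausting $D$ with convex subdomains, this holds for every $\mu$-integrable $h\ge0$ with $\sqrt h\in H^1_{\rm loc}(D)$. Since $|q|^2$ is bounded on $D$, (H) allows us to take $\mu=M\,dq$ and $\delta=1$. Hence
$$
\langle h\log(h/\langle h\rangle)\rangle\le C_{\rm LS}\,I(h).\tag{7}
$$

### 2.2 A chain rule for all weak solutions

Put $\mathcal D=\partial_t+u\cdot\nabla_x-\varepsilon\Delta_x$. For a function $w(t,x)$, the statement "$\mathcal Dw\le s$ with datum $w_0$" means
$$
-\iint w(\partial_t\varphi+u\cdot\nabla_x\varphi)+\varepsilon\iint\nabla_xw\cdot\nabla_x\varphi-\int_\Omega w_0\varphi(0)\le\iint s\varphi
$$
for all $0\le\varphi\in C_c^\infty([0,\infty)\times\mathbb R^d)$. Equalities are understood in the same way.

**Lemma 3.** *Let $f_i$ solve $\mathrm{FP}(\varepsilon,u,\kappa_i;f_{i,0})$ for $i=1,\dots,l$, and put $J_i=A\nabla f_i-\kappa_iqf_i$. Let $\Theta\in C^2([0,\infty)^l)$ satisfy*
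$$
|\Theta_i(s)|+\sqrt{s_is_j}\,|\Theta_{ij}(s)|\le C\qquad\text{for all }i,j,\tag{8}
$$
*where subscripts on $\Theta$ denote derivatives. Then, with datum $\langle\Theta(f_{1,0},\dots,f_{l,0})\rangle$,*
$$
\mathcal D\langle\Theta(f_1,\dots,f_l)\rangle=\langle r\rangle-\varepsilon\sum_{i,j}\langle\Theta_{ij}\nabla_xf_i\cdot\nabla_xf_j\rangle,\qquad r:=-\sum_{i,j}\Theta_{ij}J_i\cdot\nabla f_j .
$$

*Proof.* Let $\Gamma_\delta$ be the Gaussian density on $\mathbb R^{Kd}$ with covariance $\delta\,\mathrm{Id}$. For $y\in\mathbb R^{Kd}$, define
$$
M_\delta(y)=\langle\Gamma_\delta(y-\cdot)\rangle,\qquad d\mu_y=\frac{\Gamma_\delta(y-q)M(q)}{M_\delta(y)}\,dq,\qquad h^\delta(y)=\int_Dh\,d\mu_y .
$$
By (6), $\operatorname{Ent}_{\mu_y}(h)\le C_0\delta\,(|\nabla h|^2/h)^\delta$, with $C_0$ independent of $y$ and $\delta$. Herbst's argument [10, Ch. 5] then gives $\log\int e^{\xi\cdot(q-q^\delta)}d\mu_y\le C_0\delta|\xi|^2$ for all $\xi$. By the variational inequality for entropy,
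$$
\delta\,\xi\cdot\nabla_yh^\delta=\int h\,\xi\cdot(q-q^\delta)\,d\mu_y\le C_0\delta\big[(|\nabla h|^2/h)^\delta+|\xi|^2h^\delta\big].
$$
Optimising in $\xi$ gives the first inequality below. The second, valid for any vector field $J$, is Cauchy–Schwarz:
$$
|\nabla_yh^\delta|^2\le4C_0^2\,h^\delta\,(|\nabla h|^2/h)^\delta,\qquad |J^\delta|^2\le h^\delta\,(|J|^2/h)^\delta .\tag{9}
$$

Fix $y$. Testing the equation with $\varphi(t,x)\Gamma_\delta(y-q)$ gives
$$\mathcal Df_i^\delta=M_\delta^{-1}\operatorname{div}_y(M_\delta J_i^\delta).$$
Since $\langle f_i\rangle$ is bounded, $f_i^\delta(\cdot,\cdot,y)$ is bounded on $Q_T$ and the right side lies in $L^2(Q_T)$. The chain rule in $(t,x)$ therefore applies to $\Theta(f_1^\delta,\dots,f_l^\delta)$:

- If $\varepsilon>0$, it is the usual chain rule in $L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$.
- If $\varepsilon=0$, it follows from the DiPerna–Lions commutator lemma [7], after extension by zero outside $\Omega$.

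Multiply the result by $M_\delta(y)$ and integrate by parts in $y\in\mathbb R^{Kd}$. This gives the asserted identity with $M_\delta,f_i^\delta,J_i^\delta$ in place of $M,f_i,J_i$.

By (8) and (9), all its space-time integrands are bounded by $CM_\delta E^\delta=C\,\Gamma_\delta*(ME1_D)$, where
$$
E=(1+|u|)\Big(1+\sum_if_i\Big)+\sum_i\frac{|J_i|^2+|\nabla f_i|^2+\varepsilon|\nabla_xf_i|^2}{f_i}\in L^1_M(Q_T\times D).
$$
These majorants converge in $L^1(Q_T\times\mathbb R^{Kd})$ to $CME1_D$ as $\delta\to0$.

Inside $D$, the weight $M$ is positive and $C^1$. Hence $f_i^\delta$, $J_i^\delta$, $\nabla_yf_i^\delta$ and $\varepsilon\nabla_xf_i^\delta$ converge in $L^1_{\rm loc}$ to their unregularised counterparts. Generalised dominated convergence gives the result. The initial term is treated in the same way. ∎

### 2.3 A distance between two solutions

For $f,g\ge0$, put
$$
m=1+f+g,\qquad\theta=\frac{f-g}m\in(-1,1),\qquad z=z(f,g)=m\theta^2 .
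$$
The function $z$ is a regularised form of Le Cam's triangular divergence. It is convex, its Hessian is bounded by $C/m$, and $\theta^2\le z\le m$. Direct computation gives
$$
\begin{gathered}
z_f=2\theta-\theta^2,\qquad z_g=-2\theta-\theta^2,\qquad 1-\theta=(2g+1)/m,\\
m\nabla\theta=(1-\theta)\nabla f-(1+\theta)\nabla g,\qquad f-g=z+(2g+1)\theta,\\
fz_f+gz_g=z+\theta^2,\qquad f\nabla z_f+g\nabla z_g=2\theta\nabla\theta .
\end{gathered}\tag{10}
$$
In particular,
$$
|fz_f-z|\le3(1+g)|\theta|.\tag{11}
$$

Suppose $f$ has stretching matrix $\kappa+G$ and $g$ has stretching matrix $\kappa$. For a function $\Theta(f,g)$, the production in Lemma 3 is
$$
r=-A\nabla f\cdot\nabla\Theta_f-A\nabla g\cdot\nabla\Theta_g+Gq\cdot f\nabla\Theta_f+\kappa q\cdot(f\nabla\Theta_f+g\nabla\Theta_g).\tag{12}
$$
For $\Theta=\beta(z)$, the identities (10) turn this into
$$
\begin{aligned}
r={}&-2\beta'm|\nabla\theta|_A^2-\beta''|\nabla z|_A^2+Gq\cdot\big(2\beta'f(1-\theta)\nabla\theta+\beta''fz_f\nabla z\big)\\
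&+\kappa q\cdot\big(2\beta'\theta\nabla\theta+\beta''(z+\theta^2)\nabla z\big).
\end{aligned}\tag{13}
$$

### 2.4 Well-posedness and weak stability

**Proposition 4.**

(a) *$\mathrm{FP}(\varepsilon,u,\kappa;f_0)$ has exactly one solution. It satisfies $\langle f\rangle\le\|\langle f_0\rangle\|_\infty$ and, for a.e. $t$,*
$$
\mathcal H(f(t))+\int_{Q_t}\big(I(f)+\varepsilon I_x(f)\big)=\mathcal H(f_0)+\int_{Q_t}\kappa:\sigma(f).\tag{14}
$$

(b) *Let $f_n$ solve $\mathrm{FP}(\varepsilon_n,u_n,\kappa_n;f_{0,n})$. Assume (5) and $\varepsilon_n\to\varepsilon$. For all $T$, assume $u\in L^2(0,T;V)$, and that $u_n\to u$ and $\kappa_n\rightharpoonup\kappa$ in $L^2(Q_T)$. Then the three terms on the left of (14) are bounded, uniformly in $n$ and $t\le T$. Along a subsequence,*
$$f_n(t)\rightharpoonup f(t)\ \text{ in }L^1_M\text{ for every }t,\qquad \sigma(f_n)\rightharpoonup\sigma(f)\ \text{ in }L^2(Q_T),$$
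*and each of the three terms is lower semicontinuous. If $\varepsilon>0$, or if $\kappa_n\to\kappa$ strongly, then $f$ solves $\mathrm{FP}(\varepsilon,u,\kappa;f_0)$.*

*Proof. Entropy identity.* Apply Lemma 3 to $\Theta(s)=(s+\delta)\log(s+\delta)-(s+L)\log(1+s/L)$, with test functions independent of $x$. As $\delta\to0$ and $L\to\infty$, we have $\Theta\to s\log s-s$, while $0\le s\Theta''\le1$ and $s\Theta''\to1$ for $s>0$. Dominated convergence and conservation of mass give (14).

*Uniqueness.* Let $f,g$ be two solutions and let $\lambda>0$. Apply Lemma 3 with $\Theta=z$ to $\lambda f$ and $\lambda g$. By (13) with $G=0$,
$$r=-2m|\nabla\theta|_A^2+2\theta\,\kappa q\cdot\nabla\theta\le C|\kappa|^2.$$
Since $z$ is convex, it follows that, for a.e. $t$,
$$
\int_\Omega\Big\langle\frac{(f-g)^2}{\lambda^{-1}+f+g}\Big\rangle(t)\le\frac C\lambda\int_{Q_t}|\kappa|^2 .
$$
Let $\lambda\to\infty$.

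*Stability.* We first prove (b) for solutions obeying the density bound in (a). The uniform bounds follow from (14), (1) and Young's inequality. They extend to every $t$ by weak continuity.

The entropy bound makes $f_n$ uniformly integrable. The same then holds for $\nabla f_n=2\sqrt{f_n}\nabla\sqrt{f_n}$ and for $\sqrt{\varepsilon_n}\nabla_xf_n$. The equation gives equicontinuity in time against smooth test functions. The Dunford–Pettis and Arzelà–Ascoli theorems, together with (1), give the stated convergences. Lower semicontinuity follows from convexity.

For smooth $\zeta$, the moments $\langle f_n\zeta\rangle$ converge weakly-$*$ in $L^\infty(Q_T)$. This suffices to pass to the limit when $\kappa_n\to\kappa$ strongly. If $\varepsilon>0$, these moments are bounded in $L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$. They then converge strongly in $L^2$ by the Aubin–Lions lemma, and weak convergence of $\kappa_n$ suffices.

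*Existence.* Suppose first that $\varepsilon>0$ and that $u,\kappa,f_0$ are bounded. J.-L. Lions' theorem for parabolic forms gives a variational solution with form domain
$$\{h\in H^1_{\rm loc}(\Omega\times D):h,\nabla_xh,\nabla h\in L^2_M\}.$$
Testing with the negative part of $f$ gives $f\ge0$. The density satisfies $\mathcal D\langle f\rangle=0$, so it obeys the maximum principle. Testing with $\log(f+\delta)$ and letting $\delta\to0$ gives $I(f)+\varepsilon I_x(f)\in L^1(Q_T)$.

The general case follows by approximating $\varepsilon,u,\kappa,f_0$ and using the stability just proved. By uniqueness, every solution obeys the density bound, so (b) holds as stated. ∎

### 2.5 Transport inequalities along trajectories

Extend $u\in L^2(0,T;V)$, and all other functions of $(t,x)$, by zero outside $\Omega$. By [7], $u$ has a flow $X(t,a)$ on $\mathbb R^d$. It preserves Lebesgue measure, and for a.e. $a$ it is an absolutely continuous solution of $\dot X=u(t,X)$, $X(0)=a$. Write $w^\sharp(t,a)=w(t,X(t,a))$.

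**Lemma 5.** *Let $w\in L^\infty(Q_T)$, $w_0\in L^\infty(\Omega)$ and $s\in L^1(Q_T)$. If $(\partial_t+u\cdot\nabla_x)w\le s$ on $[0,T)$ with datum $w_0$, then*
$$w^\sharp(t,a)\le w_0(a)+\int_0^ts^\sharp(t',a)\,dt'\qquad\text{for a.e. }(t,a).$$

*Proof.* Let $j_\delta$ be a nonnegative mollifier in $x$, and denote mollification by a subscript $\delta$. Test with $\vartheta(t)j_\delta(X(t,a)-x)$, where $\vartheta\ge0$. This gives the claim for $w_\delta$, with datum $(w_0)_\delta$ and source
$$s_\delta+\big[u\cdot\nabla_xw_\delta-\operatorname{div}_x(uw)_\delta\big].$$
The bracket tends to zero in $L^1$ by the commutator lemma. Since $X$ preserves measure, we may let $\delta\to0$ in $L^1$. ∎

## 3. The momentum equation

Fix $T$ and write $Q=Q_T$.

**Lemma 6.** *Let $u_n$ be bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$, with $u_n\to u$ in $L^2(Q)$. Let $S_n\rightharpoonup0$ in $L^2(Q)$, and suppose that, against divergence-free test fields,*
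$$
(\partial_t-\nu\Delta_x)(u_n-u)=\operatorname{div}_x(S_n-u_n\otimes u_n+u\otimes u).
$$
*Put $G_n=\nabla_x(u_n-u)$. Along a subsequence there are sets $B_n\subset Q$ with $|B_n|\to0$ such that $|G_n|^21_{Q\setminus B_n}$ is uniformly integrable and*
$$
\big(\nu|G_n|^2+S_n:G_n\big)1_{Q\setminus B_n}\rightharpoonup0\quad\text{in }L^1(Q).
$$

*Proof.* The subsequence splitting lemma [11, §5.2] says that a bounded sequence in $L^1$ has a subsequence which becomes uniformly integrable after removing sets of measure tending to zero. Apply it to $|G_n|^2+|S_n|^2$ to obtain $B_n$. Put
$$
S_n'=S_n1_{Q\setminus B_n},\qquad E_n=S_n1_{B_n}-u_n\otimes u_n+u\otimes u .
$$
Then $S_n'\rightharpoonup0$ in $L^2$. Since $u_n$ is bounded in $L^{2+4/d}(Q)$, we have $E_n\to0$ in $L^s(Q)$ for some $s\in(1,2)$.

Embed $\Omega$ in a large torus. For a tensor $E$, extended by zero, let $v=\mathcal SE$ be the periodic solution of
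$$\partial_tv-\nu\Delta_xv+\nabla_x\pi=\operatorname{div}_xE,\qquad\operatorname{div}_xv=0,\qquad v(0)=0,$$
with $\pi$ of mean zero. Maximal regularity for the heat equation and the boundedness of the Riesz transforms give
$$\|v\|_p+\|\nabla_xv\|_p+\|\pi\|_p\le C_p\|E\|_p,\qquad1<p<\infty .$$

Let $v_n=\mathcal SS_n'$, with pressure $\pi_n$. Split $S_n'$ into a bounded part and a part that is uniformly small in $L^2$. The estimates for $p=4$ and $p=2$ show that $|\nabla_xv_n|^2$ is uniformly integrable. Also $v_n\to0$ in $L^2$, by Aubin–Lions. Testing with $\varphi v_n$, where $\varphi\in C_c^\infty(Q)$, gives
$$
\begin{aligned}
&\int_Q\varphi\big(\nu|\nabla_xv_n|^2+S_n':\nabla_xv_n\big)\\
&\qquad=\int_Q\Big(\tfrac12|v_n|^2\partial_t\varphi-(\nu\nabla_xv_n+S_n'-\pi_n\mathrm{Id}):(v_n\otimes\nabla_x\varphi)\Big)\to0 .
\end{aligned}\tag{15}
$$

The field $w_n=u_n-u-v_n-\mathcal SE_n$ is divergence-free and tends to zero in $L^s(Q)$. Its vorticity $\nabla_xw_n-(\nabla_xw_n)^{\mathsf T}$ solves the heat equation in $Q$ and tends to zero in distributions, hence in $C^\infty_{\rm loc}(Q)$. The divergence of the vorticity is $\Delta_xw_n$. Interior elliptic estimates therefore give $\nabla_xw_n\to0$ in $L^s_{\rm loc}(Q)$.

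Thus $G_n1_{Q\setminus B_n}-\nabla_xv_n\to0$ in measure, and so in $L^2(Q)$ by Vitali's theorem. Now (15) gives the asserted convergence in distributions. Uniform integrability upgrades it to weak convergence in $L^1$. ∎

## 4. The key inequality

Fix a continuous $\omega:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\alpha\le1\le N\le L$, define $\beta$ by
$$
\beta(0)=0,\qquad\beta'(0)=\alpha,\qquad\beta''(s)=\frac{\omega(s/L)}{s+N}.
$$
Then $\alpha\le\beta'(s)\le\alpha+\log(1+s/N)$, and $\beta$ is affine on $[2L,\infty)$. Put
$$
e_N(g)=(1+g)\log\Big(1+\frac{1+g}N\Big),\qquad R=(2g+1)\theta+N\big(\beta'(z)-\alpha\big).
$$
Since $0\le N\beta''\le1$, (10) gives
$$
|R|\le3m|\theta|,\qquad|\nabla R|+|\nabla z|\le C(|\nabla f|+|\nabla g|).\tag{16}
$$

**Lemma 7.** *Let $r$ be given by (13), and let $\chi:D\to[0,1]$. Then, pointwise,*
$$
\begin{aligned}
r\le{}&Gq\cdot\nabla(f-g)-\chi\,Gq\cdot\nabla R+C|G||\theta||\nabla g|+C|\kappa|^2z\\
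&+C|G|^2\Big[\alpha(1+g)+\frac{e_N(g)+N(1-\chi)}\alpha\Big]+C|G||\nabla z|1_{\{z>L\}},
\end{aligned}
$$
*where $C$ depends only on $A$ and $D$.*

*Proof.* From $f-g=z+(2g+1)\theta$ and the definition of $\beta''$,
$$
\beta''z\nabla z=\nabla(f-g)-\nabla R-\big(1-\omega(z/L)\big)\nabla z .
$$
Also
$$
\nabla R=\chi\nabla R+(1-\chi)\big(2\theta\nabla g+(2g+1)\nabla\theta+N\beta''\nabla z\big).
$$
Substitute both identities into (13), writing $fz_f=z+(fz_f-z)$. We get
$$
\begin{aligned}
r={}&Gq\cdot\big[\nabla(f-g)-\chi\nabla R-2(1-\chi)\theta\nabla g-(1-\omega(z/L))\nabla z\big]\\
&+\big(\xi_1\cdot\nabla\theta-2\beta'm|\nabla\theta|_A^2\big)+\beta''\big(\xi_2\cdot\nabla z-|\nabla z|_A^2\big),
\end{aligned}
$$
where
$$
\begin{aligned}
\xi_1&=\big[2\beta'f(1-\theta)-(1-\chi)(2g+1)\big]Gq+2\beta'\theta\,\kappa q,\\
\xi_2&=\big[fz_f-z-(1-\chi)N\big]Gq+(z+\theta^2)\,\kappa q .
\end{aligned}
$$

By Young's inequality, the second line in the formula for $r$ is at most $C|\xi_1|^2/(\beta'm)+C|\xi_2|^2/(z+N)$. Use (11) and the inequalities $f(1-\theta)\le2(1+g)$, $\alpha\le\beta'\le2m$ and $\theta^2\le z$. The second line is then at most
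$$
C|\kappa|^2z+C|G|^2\Big[\frac{\beta'(1+g)^2}m+\frac{(1+g)^2\theta^2}{z+N}+\frac{(1-\chi)(1+g)}\alpha+N(1-\chi)\Big].
$$

It remains to bound the first three terms in the bracket. We have $z\le m$ and $1+g\le m$, and $s^{-1}\log(1+s/N)$ is decreasing. Hence
$$
\frac{\beta'(1+g)^2}m\le\alpha(1+g)+(1+g)^2\,\frac{\log(1+m/N)}m\le\alpha(1+g)+e_N(g).
$$
Since $s/(1+s)\le\log(1+s)$,
$$
\frac{(1+g)^2\theta^2}{z+N}=\frac{(1+g)^2}m\,\frac z{z+N}\le\frac{(1+g)^2}{m+N}\le\frac{(1+g)^2}{1+g+N}\le e_N(g).
$$
Finally, $1+g\le N+2e_N(g)$. These three bounds prove the lemma. ∎

The coefficient of $|G|^2$ in Lemma 7 does not involve $f$, and its average can be made small as soon as $g\log g$ is integrable. This is why condition (2) is not needed.

## 5. Proof of Theorem 2

By Proposition 4(a) and (1), the densities, entropies and Fisher informations of $f_n$ are uniformly bounded, and $\sigma(f_n)$ is bounded in $L^2(Q_T)$. The momentum equation bounds $\partial_tu_n$ in a negative Sobolev space. After extracting a subsequence, for all $T$,
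$$
u_n\to u\ \text{ in }L^2(Q_T)\text{ and in }C_w([0,T];H),\qquad u_n\rightharpoonup u\ \text{ in }L^2(0,T;V).
$$
We may also assume that $f_n$ converges to some $f$ as in Proposition 4(b). The momentum equation then holds for $(u,f)$.

Put $\kappa=\nabla_xu$ and $G_n=\nabla_xu_n-\kappa$. Fix $T$ and write $Q=Q_T$. The limits are now fixed, so we may pass freely to further subsequences.

### Step 1. Comparison solutions

Let $g_n$ solve $\mathrm{FP}(\varepsilon_n,u_n,\kappa;f_0)$, and let $g$ solve $\mathrm{FP}(0,u,\kappa;f_0)$. We claim that
$$
g_n\to g\ \text{ in }L^1_M(Q\times D),\quad\nabla\sqrt{g_n}\to\nabla\sqrt g\ \text{ in }L^2_M(Q\times D),\quad\varepsilon_n\int_QI_x(g_n)\to0 .\tag{17}
$$

By Proposition 4, $g_n(t)\rightharpoonup g(t)$ and $\sigma(g_n)\rightharpoonup\sigma(g)$. So the right side of (14) for $g_n$ converges to that for $g$. Each term on the left is lower semicontinuous, and (14) is an equality for $g$. Hence each term on the left converges, for a.e. $t>0$. This gives the last claim in (17).

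Strict convexity and lower semicontinuity of $\mathcal H$ give, for a.e. $t$,
$$
\frac18\int_\Omega\Big\langle\frac{(g_n-g)^2}{g_n+g}\Big\rangle\le\frac{\mathcal H(g_n)+\mathcal H(g)}2-\mathcal H\Big(\frac{g_n+g}2\Big)\to0 .
$$
The first claim follows. Therefore $\nabla\sqrt{g_n}\rightharpoonup\nabla\sqrt g$, and convergence of the Fisher informations gives the second claim.

By (17) and (1), we also have $I(g_n)\to I(g)$ in $L^1(Q)$ and $\sigma(g_n)\to\sigma(g)$ in $L^2(Q)$.

### Step 2. Entropy tails along trajectories

We claim that, for a.e. $a$,
$$
\lim_{N\to\infty}\ \operatorname*{ess\,sup}_{0<t<T}\ \langle e_N(g)\rangle^\sharp(t,a)=0 .\tag{18}
$$
Note that $0\le e_N''(s)\le2/(s+N)$. Let $\Theta$ have the same value and slope as $e_N$ at $0$, with $\Theta''(s)=\omega(s/L)e_N''(s)$. Lemma 3 and Young's inequality give
$$(\partial_t+u\cdot\nabla_x)\langle\Theta(g)\rangle\le C|\kappa|^2\langle g^2/(g+N)\rangle.$$
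Apply Lemma 5 and let $L\to\infty$, using monotone convergence. The essential supremum in (18) is then at most
$$
\langle e_N(f_0)\rangle(a)+C\int_0^T\Big(|\kappa|^2\Big\langle\frac{g^2}{g+N}\Big\rangle\Big)^\sharp(t,a)\,dt .
$$
This expression decreases in $N$ and tends to zero in $L^1(da)$ by dominated convergence. This proves (18).

### Step 3. The defects

Apply Lemma 6 with $S_n=k(\sigma(f_n)-\sigma(f))$, and put $G_n'=G_n1_{Q\setminus B_n}$. Let $m_n,\theta_n,z_n,R_n$ be the quantities of Sections 2.3 and 4 formed from $(f_n,g_n)$. Put $Y_n=\langle z_n\rangle$, which is uniformly bounded. After extraction,
$$
Y_n\overset*\rightharpoonup Y\ \text{ in }L^\infty(Q),\qquad|G_n'|^2\rightharpoonup W\ \text{ in }L^1(Q).
$$
Our aim is to show that $Y=W=0$.

Since $G_n'\rightharpoonup0$ in $L^2$ and $\sigma(g_n)$ converges strongly in $L^2$, Lemma 6 gives
$$
G_n':\big(\sigma(f_n)-\sigma(g_n)\big)\rightharpoonup-\frac\nu kW\quad\text{in }L^1(Q).\tag{19}
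$$

To control errors, put
$$
c_n=|\nabla\sqrt{g_n}|+(|\kappa|+|G_n'|)\sqrt{m_n},\qquad\eta_n=c_n\big(c_n+|\nabla\sqrt{f_n}|\big).
$$
The sequence $|\kappa|^2+|G_n'|^2$ is uniformly integrable on $Q$. The sequence $m_n$ is uniformly integrable in $L^1_M(Q\times D)$, and $\langle m_n\rangle$ is bounded. Splitting $|\kappa|^2+|G_n'|^2$ at a fixed height shows that its product with $m_n$ is uniformly integrable.

With (17), it follows that $c_n^2$ is uniformly integrable. Since $\nabla\sqrt{f_n}$ is bounded in $L^2_M$,
$$
\eta_n\ \text{ is uniformly integrable in }L^1_M(Q\times D).\tag{20}
$$

### Step 4. A truncated distance

Fix $\alpha\in(0,1]$ and an integer $N\ge1$. Choose $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $N\langle1-\chi\rangle\le\alpha^2$.

Let $\tau_1\in C^2$ equal the identity on $[0,1]$, be constant on $[2,\infty)$, and satisfy $0\le\tau_1'\le1$. For integers $L\ge N$ and $\Lambda\ge1$, put
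$$
\tau(s)=\Lambda\tau_1(s/\Lambda),\qquad\Theta(f,g)=\beta\big(z(f,\tau(g))\big),\qquad\Psi_n=\langle\Theta(f_n,g_n)\rangle .
$$

The function $\beta\circ z$ has gradient bounded by $C_L$. Its Hessian is bounded by $C_L/m$, because $z_f^2+z_g^2\le Cz/m$. Also $s|\tau''(s)|\le C$, and $s\le2\tau(s)$ wherever $\tau'(s)\ne0$. Hence $\Theta$ satisfies (8) with a constant $C_L$ **independent of $\Lambda$**. Moreover $\Theta_{ff}\ge0$.

Apply Lemma 3 to $(f_n,g_n)$. After discarding the nonpositive $\Theta_{ff}$ term, the $x$-diffusion contribution is at most
$$
C_L\varepsilon_n\big(I_x(g_n)+I_x(g_n)^{1/2}I_x(f_n)^{1/2}\big),
$$
which tends to zero in $L^1(Q)$ by (17). Thus, with datum $\langle\Theta(f_{0,n},f_0)\rangle$,
$$
(\partial_t+u_n\cdot\nabla_x-\varepsilon_n\Delta_x)\Psi_n\le\langle r_n\rangle+o_{L^1}(1),\tag{21}
$$
where $r_n$ is given by (12). Discarding $-\Theta_{ff}|\nabla f_n|_A^2$ in (12) and using (8), we obtain the crude bound
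$$
r_n\le C_L\eta_n+1_{B_n}\,G_nq\cdot f_n\nabla\Theta_f .\tag{22}
$$

### Step 5. The sets $B_n$ contribute nothing

We show that, for fixed $L$ and $\Lambda$,
$$
\int_{B_n}\langle r_n\rangle_+\to0 .\tag{23}
$$

Put $P=f\Theta_f-\Theta$, so that $f\nabla\Theta_f=\nabla P+\Theta_g\nabla g$. With $z$ and $m$ evaluated at $(f,\tau(g))$,
$$
P=(z\beta'-\beta)+\beta'(fz_f-z),\qquad\Theta_{ff}=2\beta'\,\frac{(2\tau(g)+1)^2}{m^3}+\beta''z_f^2 .
$$
We record three bounds.

- $P$ is bounded, by (11), since $\tau\le2\Lambda$ and $\beta$ is eventually affine.
- $f^{3/2}\Theta_{ff}$ is bounded. Indeed $z\ge f-3\tau(g)-1$, so $\beta''(z)=0$ for large $f$.
- $f\sqrt g\,\Theta_{fg}$ is bounded, because $|\Theta_{fg}|\le C_L/(1+f)$ and $\Theta_{fg}=0$ for $g\ge2\Lambda$.

The last two give $|f\nabla\Theta_f|\le C_{L,\Lambda}(|\nabla\sqrt f|+|\nabla\sqrt g|)$.

Take any $\tilde\chi\in C_c^\infty(D)$ with $0\le\tilde\chi\le1$, and split $1=\tilde\chi+(1-\tilde\chi)$. In the first part, integrate $\nabla P$ by parts. In the second, use the last inequality. This gives
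$$
|\langle G_nq\cdot f_n\nabla\Theta_f\rangle|\le C_{L,\Lambda}|G_n|\Big(C_{\tilde\chi}+I(g_n)^{1/2}+\langle1-\tilde\chi\rangle^{1/2}I(f_n)^{1/2}\Big).
$$
Now $|B_n|\to0$, $G_n$ is bounded in $L^2$, and $I(g_n)$ is uniformly integrable. Together with (20) and (22), this yields
$$\limsup_n\int_{B_n}\langle r_n\rangle_+\le C_{L,\Lambda}\langle1-\tilde\chi\rangle^{1/2}.$$
Letting $\tilde\chi\uparrow1$ proves (23).

### Step 6. The estimate outside $B_n$

Let $(t,x)\notin B_n$.

Where $g_n\le\Lambda$, the production $r_n$ is given by (13), so Lemma 7 applies. By (16), the last term in that lemma is at most $C\eta_n1_{\{m_n>L\}}$.

Where $g_n>\Lambda$, (22) gives $r_n\le C_L\eta_n$. By (16), the first two terms in Lemma 7 are bounded in modulus by $C\eta_n$, and the remaining terms are nonnegative.

So the inequality of Lemma 7 holds on all of $D$ after two changes: $e_N(g_n)$ is replaced by $e_N(g_n\wedge\Lambda)$, and the last term is replaced by
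$$
\varrho_n=\big(C1_{\{m_n>L\}}+C_L1_{\{g_n>\Lambda\}}\big)\eta_n .
$$
Here $C$ is independent of $L$ and $\Lambda$. By (20) and Chebyshev's inequality,
$$
\lim_{L\to\infty}\ \limsup_{\Lambda\to\infty}\ \sup_n\int_Q\langle\varrho_n\rangle=0 .\tag{24}
$$

Now average in $q$. Integration by parts and (16) give
$$
|\langle\chi\,G_nq\cdot\nabla R_n\rangle|\le C_\chi|G_n|\langle m_n|\theta_n|\rangle\le C_\chi|G_n|Y_n^{1/2}.
$$
Cauchy–Schwarz gives $\langle|\theta_n||\nabla g_n|\rangle\le CY_n^{1/2}I(g_n)^{1/2}$. By Young's inequality and the choice of $\chi$, we obtain on $Q\setminus B_n$
$$
\begin{aligned}
\langle r_n\rangle\le{}&G_n':\big(\sigma(f_n)-\sigma(g_n)\big)+C_*\Big(\alpha+\frac{\langle e_N(g_n\wedge\Lambda)\rangle}\alpha\Big)|G_n'|^2\\
&+C_{\alpha,N}\big(1+|\kappa|^2+I(g_n)\big)Y_n+\langle\varrho_n\rangle .
\end{aligned}\tag{25}
$$
The constant $C_*$ depends only on $A$, $D$ and the bound on the densities. We now fix
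$$\alpha=\min\{1,\ \nu/(2kC_*)\}.$$

### Step 7. The defects vanish

By a diagonal extraction, we may assume that for all integers $N,L,\Lambda$,
$$
\Psi_n\overset*\rightharpoonup\Psi,\quad\langle m_n1_{\{g_n>\Lambda\}}\rangle\overset*\rightharpoonup\mu_\Lambda\quad\text{in }L^\infty(Q),\qquad\langle\varrho_n\rangle\rightharpoonup\varrho_{L,\Lambda}\quad\text{in }L^1(Q).
$$
We pass to the limit in (21), using (23), (25) and (19).

On the left, $u_n\to u$ strongly and $\|\varepsilon_n\nabla_x\Psi_n\|_1=O(\sqrt{\varepsilon_n})$. On the right, $I(g_n)$ converges strongly in $L^1$, while $\langle e_N(g_n\wedge\Lambda)\rangle$ is bounded and converges in measure. With $h_N=C_{\alpha,N}(1+|\kappa|^2+I(g))\in L^1(Q)$, we get
$$
(\partial_t+u\cdot\nabla_x)\Psi\le h_NY+\Big(\frac{C_*}\alpha\langle e_N(g\wedge\Lambda)\rangle-\frac\nu{2k}\Big)W+\varrho_{L,\Lambda},\tag{26}
$$
with datum $\Psi_0=\langle\Theta(f_0,f_0)\rangle$.

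Since $\beta(s)\ge\alpha s$ and $z(s,s)=0$,
$$
\Psi\ge\alpha Y-\mu_\Lambda,\qquad0\le\Psi_0\le C_L\langle(1+2f_0)1_{\{f_0>\Lambda\}}\rangle .
$$
For fixed $L$, both $\mu_\Lambda$ and $\Psi_0$ tend to zero in $L^1$ as $\Lambda\to\infty$.

The right side of (26) is in $L^1(Q)$, so Lemma 5 applies. In the resulting inequality, bound $e_N(g\wedge\Lambda)$ by $e_N(g)$. By Step 2, $\langle e_N(g)\rangle^\sharp$ is essentially bounded in $t$ for a.e. $a$. Now let $\Lambda\to\infty$ and then $L\to\infty$, using (24). For every $N$ and a.e. $(t,a)$,
$$
\alpha Y^\sharp(t,a)\le\int_0^t\Big[h_NY+\Big(\frac{C_*}\alpha\langle e_N(g)\rangle-\frac\nu{2k}\Big)W\Big]^\sharp(t',a)\,dt' .
$$

The functions $Y$ and $W$ do not depend on $N$. For a.e. $a$, (18) lets us choose $N=N(a)$ so that the coefficient of $W$ is at most $-\nu/(4k)$ for a.e. $t'$. Then
$$
\alpha Y^\sharp(t,a)+\frac\nu{4k}\int_0^tW^\sharp\,dt'\le\int_0^th_N^\sharp\,Y^\sharp\,dt',\qquad h_N^\sharp(\cdot,a)\in L^1(0,T).
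$$
Gronwall's lemma gives $Y^\sharp=W^\sharp=0$. Since the flow preserves measure, $Y=W=0$.

### Step 8. Conclusion

We have $\langle|f_n-g_n|\rangle\le CY_n^{1/2}$ and $\int_QY_n\to0$. With (17), this gives $f_n\to g$ in $L^1_M(Q\times D)$. Hence $f=g$ solves $\mathrm{FP}(0,u,\nabla_xu;f_0)$, and $(u,f)$ is a weak solution of $(\mathrm P_0)$. Convergence in $L^p(0,T;L^1_M)$ follows from the density bound.

Since $W=0$ and $|B_n|\to0$, we have $G_n\to0$ in measure, and hence in $L^p(Q)$ for $p<2$.

For the stress, take a cutoff $\tilde\chi$ as in Step 5. Integration by parts and Cauchy–Schwarz give
$$
|\sigma(f_n)-\sigma(f)|\le C_{\tilde\chi}\langle|f_n-f|\rangle+C\langle(1-\tilde\chi)(f_n+f)\rangle^{1/2}\big(I(f_n)+I(f)\big)^{1/2}.
$$
Integrate over $Q$, let $n\to\infty$, and then let $\tilde\chi\uparrow1$. This gives convergence in $L^1(Q)$, and hence in $L^p(Q)$ for $p<2$.

Finally, let $d=2$. Every weak solution then has $\partial_tu\in L^2(0,T;V')$, so the momentum equation may be tested with $u$. Adding $k$ times (14) shows that (3) is an equality for a.e. $t$, both for $(u_n,f_n)$ and for $(u,f)$. If the data are fixed, the right sides converge. Each term on the left is lower semicontinuous, so each converges. This gives the last assertion of the theorem. ∎

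## 6. Proof of Theorem 1

**The case $\varepsilon>0$.** Fix $s>d/2+1$, and let $V_s$ be the closure in $H^s$ of the divergence-free test fields. As in [12, Ch. 1], choose a basis that is orthonormal in $H$ and orthogonal in $V_s$. Let $V^j$ be the span of its first $j$ elements.

Given $v\in C([0,j];V^j)$, extended by zero to later times, let $f[v]$ solve $\mathrm{FP}(\varepsilon,v,\nabla_xv;f_0)$. For $\vartheta\in[0,1]$, let $\mathcal T(\vartheta,v)$ be the Galerkin solution in $V^j$ of the momentum equation with stress $\vartheta k\sigma(f[v])$. Its initial value is the projection of $u_0$.

The map $\mathcal T$ sends bounded sets to bounded sets of $H^1(0,j;V^j)$, so it is compact. It is continuous, by Proposition 4 and uniqueness for the Galerkin ODE. It is constant in $v$ when $\vartheta=0$.

At a fixed point, the kinetic energy identity and (14) give (3), with $\vartheta k$ in place of $k$. Since $\mathcal H\ge-|\Omega|$, all fixed points are bounded uniformly in $\vartheta$. The Leray–Schauder theorem gives a fixed point $u_j$ for $\vartheta=1$. Put $f_j=f[u_j]$.

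The density $\rho_j=\langle f_j\rangle$, regarded as a function independent of $q$, solves $\mathrm{FP}(\varepsilon,u_j,0;\langle f_0\rangle)$. Also $I_x(\rho_j)\le I_x(f_j)$, by Cauchy–Schwarz. Subtract $k$ times (14) for $\rho_j$ from the energy identity. If $F=0$, the free energy $\mathcal E_j$ then agrees a.e. with an absolutely continuous function that starts at $\mathcal E_j(0)\le\mathcal E(0)$ and satisfies
$$
\mathcal E_j'\le-\nu\|\nabla_xu_j\|_2^2-k\int_\Omega I(f_j)\le-\gamma\mathcal E_j .
$$
The last step uses Poincaré's inequality and (7).

Thus (3), and (4) when $F=0$, hold for $(u_j,f_j)$ for a.e. $t\le j$. The functional $\mathcal E$ is convex. It is lower semicontinuous on $H\times L^1_M$, by Fatou's lemma applied to $f\log(f/\rho)-f+\rho\ge0$. Hence $\mathcal E$, like $\mathcal H$, is weakly lower semicontinuous, and weak continuity extends both inequalities to every $t\le j$.

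For every $T$, the sequence $u_j$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and $\partial_tu_j$ is bounded in $L^2(0,T;V_s')$. A subsequence therefore converges in $L^2(Q_T)$, in $C_w([0,T];H)$, and weakly in $L^2(0,T;V)$. Since $\varepsilon>0$, Proposition 4(b) lets us pass to the limit in both equations. Lower semicontinuity gives (3) and (4).

**The case $\varepsilon=0$.** Take the solutions just constructed with $\varepsilon_n=1/n$ and the given data. By (3), they satisfy the hypotheses of Theorem 2. A subsequence converges to a weak solution of $(\mathrm P_0)$, weakly at every time. The rate $\gamma$ does not depend on $\varepsilon$, so (3) and (4) pass to the limit by lower semicontinuity. ∎

## References

1. J. W. Barrett and E. Süli, *Existence and equilibration of global weak solutions to finitely extensible nonlinear bead-spring chain models for dilute polymers*, arXiv:1004.1432; abridged version in Math. Models Methods Appl. Sci. 21 (2011), 1211–1289.
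2. J. W. Barrett and E. Süli, *Existence of global weak solutions to finitely extensible nonlinear bead-spring chain models for dilute polymers with variable density and viscosity*, J. Differential Equations 253 (2012); arXiv:1112.4781.
3. M. Bulíček, J. Málek and E. Süli, *Existence of global weak solutions to implicitly constituted kinetic models of incompressible homogeneous dilute polymers*, Comm. Partial Differential Equations 38 (2013), 882–924.
4. P.-L. Lions and N. Masmoudi, *Global existence of weak solutions to some micro-macro models*, C. R. Math. Acad. Sci. Paris 345 (2007), 15–20.
5. N. Masmoudi, *Global existence of weak solutions to the FENE dumbbell model of polymeric flows*, Invent. Math. 191 (2013), 427–500; arXiv:1004.4015.
6. S. Peng, *Projection–lift equivalence and dissipation-tight compactness for continuum-state FENE–Markov fluids*, arXiv:2607.16993 (2026).
7. R. J. DiPerna and P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989), 511–547.
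8. B. Jourdain, C. Le Bris, T. Lelièvre and F. Otto, *Long-time asymptotics of a multiscale model for polymeric fluid flows*, Arch. Ration. Mech. Anal. 181 (2006), 97–148.
9. S. G. Bobkov and M. Ledoux, *From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities*, Geom. Funct. Anal. 10 (2000), 1028–1052.
10. D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
11. F. Albiac and N. J. Kalton, *Topics in Banach Space Theory*, Springer, 2006.
12. J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.
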